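\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\operatorname{opt}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Qq}{\mathcal Q}
\newcommand{\Pp}{\mathcal P}

\title{Approximation Schemes for Dominating Set in Dense\\ Graph Classes in $2^{O(\log^* n)}$ Rounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a deterministic LOCAL algorithm that computes a $(1+\eps)$-approximate minimum-weight dominating set in $\eps^{-O(1)}2^{O(\log^* n)}$ rounds on every graph class that excludes a complete bipartite graph as an induced minor, has bounded clique-width or mim-width, or has no long induced cycles.
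These classes may be dense and have unbounded growth.
To our knowledge, no sublogarithmic round bound was known for them, even for a constant ratio on chordal graphs.
A dependence of $\Omega(\log^* n)$ is necessary.

All these cases follow from one theorem, whose hypothesis forbids two induced structures.
The theorem also applies to proper minor-closed classes and to unit disk graphs, the two main settings in which $O(\log^* n)$-round schemes have been obtained, by different methods.
It holds for every covering or packing program whose constraints have bounded radius, including distance-$r$ domination and maximum-weight independent set.
The algorithm needs no decomposition or representation of the input graph.
\end{abstract}

\section{Introduction}

A set $D$ of vertices \emph{dominates} a graph if it meets every closed neighborhood.
We are interested in finding a small such set in the LOCAL model, in which the vertices of the graph exchange messages of arbitrary size along its edges in synchronous rounds.
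On general graphs, a $(1+\eps)$-approximation needs $\Omega(\eps^{-1}\log n)$ rounds~\cite{CL23}, and any constant ratio needs $\Omega(\sqrt{\log n/\log\log n})$ rounds~\cite{KMW16}.
A central question is which structural assumptions remove these barriers.

Two answers have been developed in depth.
The first is sparsity.
Czygrinow, Ha\'n\'ckowiak and Wawrzyniak~\cite{CHW08} gave an $O(\log^* n)$-round approximation scheme for planar graphs, later extended to excluded minors~\cite{CHWW18}.
By randomizing the clustering in that scheme, Amiri and Siebertz~\cite{AS26} recently determined the best constant-round ratio on planar graphs and several other minor-closed classes.
The second answer is bounded growth, which gives an $O(\log^* n)$-round scheme for unit disk graphs~\cite{KNMW05,SW10}.

Many basic graph classes satisfy neither assumption.
A chordal graph, or a graph of bounded clique-width, can contain large cliques as well as vertices with arbitrarily many long branches.
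The methods for sparse graphs contract stars and rely on the quotient having few edges.
The methods for bounded growth rely on every ball containing few independent vertices.
Both steps fail here, and we are not aware of any round bound better than those for general graphs.
We show that these classes nevertheless have approximation schemes whose round complexity is smaller than every fixed iterate of the logarithm; see Table~\ref{tab:results}.

\begin{table}[ht]
\centering\small
\begin{tabular}{@{}lll@{}}
\toprule
class & earlier bound & this paper\\
\midrule
excluded minor & $O(\log^* n)$~\cite{CHW08,CHWW18} & $2^{O(\log^* n)}$\\
unit disk graphs & $O(\log^* n)$~\cite{KNMW05,SW10} & $2^{O(\log^* n)}$\\
\midrule
chordal; no long induced cycle & $\operatorname{polylog} n$~\cite{GKM17,RG20} & $2^{O(\log^* n)}$\\
bounded clique-width or mim-width & $\operatorname{polylog} n$~\cite{GKM17,RG20} & $2^{O(\log^* n)}$\\
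bounded tree-independence number & $\operatorname{polylog} n$~\cite{GKM17,RG20} & $2^{O(\log^* n)}$\\
no $K_{s,s}$ induced minor & $\operatorname{polylog} n$~\cite{GKM17,RG20} & $2^{O(\log^* n)}$\\
\bottomrule
\end{tabular}
\caption{Deterministic rounds for a $(1+\eps)$-approximation of minimum dominating set, with $\eps$ fixed.
The earlier bound in the last four rows is the one for general graphs.}
\label{tab:results}
\end{table}

\subsection{Our results}

Let $t\ge4$.
A \emph{$t$-fence} is a graph whose vertex set consists of $t$ single vertices, the \emph{posts}, and $t$ disjoint connected sets, the \emph{rails}, such that
\begin{itemize}[nosep]
\item no edge joins two rails,
\item every post has a neighbor in every rail, and
\item the posts are pairwise at distance at least $t$.
\end{itemize}
A graph is \emph{$t$-tame} if no induced subgraph is a $t$-fence and the $1$-subdivision of $K_t$ is not an induced minor.

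We assume that identifiers and weights lie in $\{1,\dots,N\}$ and that all vertices know $N$.
In the usual setting $N=n^{O(1)}$, we have $\log^*N=\log^*n+O(1)$.
All implicit constants depend only on $t$.

\begin{theorem}\label{thm:main}
For every $\eps\in(0,1]$, a deterministic LOCAL algorithm computes a $(1+\eps)$-approximate minimum-weight dominating set of every $t$-tame graph in $\eps^{-O(1)}2^{O(\log^*N)}$ rounds.
\end{theorem}

\begin{corollary}\label{cor:classes}
Theorem~\ref{thm:main} applies to each of the following classes, for every fixed $s$ and $H$.
\begin{enumerate}[label=(\alph*),nosep]
\item Graphs with no $K_{s,s}$ induced minor. This includes all proper minor-closed classes and all classes of bounded tree-independence number.
\item Graphs with no induced cycle longer than $s$. This includes chordal and AT-free graphs.
\item Graphs of mim-width at most $s$. This includes all classes of bounded clique-width.
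\item Graphs with no $H$ induced minor and no induced $K_{1,s}$. This includes unit disk graphs.
\end{enumerate}
\end{corollary}

The number of rounds cannot be constant.
An approximation scheme needs $\Omega(\log^*n)$ rounds already on cycles~\cite{CHW08,LW08}.
Moreover, powers of paths are chordal, so the lower bound of~\cite{AS26} rules out every constant ratio for deterministic constant-round algorithms on chordal graphs.

Our proof uses nothing specific to domination.
A \emph{covering program of radius $r\ge1$} on $G$ has at most $N$ binary variables $x_e$ with weights $w_e\in\{1,\dots,N\}$, and constraints $\sum_e c_ex_e\ge b$ with $c_e,b\ge0$.
Each variable and each constraint is located at a vertex, and a constraint involves only variables located within distance $r$ of it.
We assume feasibility, and the goal is to minimize $\sum_e w_ex_e$.
A \emph{packing program} has constraints $\sum_e c_ex_e\le b$, and the goal is to maximize.

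\begin{theorem}\label{thm:programs}
For every $\eps\in(0,1]$, covering and packing programs of radius $r$ on $t$-tame graphs can be solved within factors $1+\eps$ and $1-\eps$, respectively, in $(r/\eps)^{O(1)}2^{O(\log^*N)}$ deterministic rounds.
\end{theorem}

Theorem~\ref{thm:main} is a special case.
So are the weighted versions of distance-$r$ domination, vertex cover, independent set and matching.
On the way we obtain a low-diameter decomposition that may be useful elsewhere.

\begin{theorem}\label{thm:ldd}
Let $G$ be $t$-tame, and let $\omega$ be a nonnegative integer vertex weighting of total weight $2^{O(N)}$.
For all integers $r\ge1$ and all $\eps\in(0,1]$, one can compute in $(r/\eps)^{O(1)}2^{O(\log^*N)}$ deterministic rounds a partition of $V(G)$ into sets of weak diameter $(r\eps^{-1}\log^*N)^{O(1)}$ with the following property.
The vertices whose $r$-ball is not contained in a single part have total weight at most $\eps\,\omega(V(G))$.
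\end{theorem}

\subsection{Proof overview}

As in~\cite{CHW08,AS26}, we partition the graph into clusters of small diameter and solve each cluster exactly.
Those algorithms begin with a constant-factor solution, which tells them where cutting is cheap.
We have no such solution, so the main task is to partition the graph without knowing where the optimum lies.

We regard closed neighborhoods as \emph{tiles} that cover the vertices.
We repeatedly split tiles into smaller tiles of the same cost, until the instance falls into components of bounded diameter.
The splitting imitates the procedure of Klein, Plotkin and Rao~\cite{KPR93}: group the vertices by their distance from a root, delete the region around the root, and recurse.
In a tame graph a bounded number of levels suffices.

A local algorithm cannot use a single root.
Instead we choose a set of \emph{sources}, so that every vertex has a source nearby but not too close.
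The balls around the sources merge into connected regions, and a tile must be split according to the regions that its vertices lead to.
One tile may lead to arbitrarily many regions, which is the main difficulty.
We overcome it by letting a vertex use only sources around which the \emph{local optimum} is at least as large as its own, up to a factor of two.
The graph formed by the badly split tiles and their regions is sparse, so the cost of the splitting can be charged to the sources.

Two symmetry-breaking lemmas make this choice possible in few rounds.
One selects well-spread sources.
The other lets the vertices of a tile nearly agree on how large the local optimum of a source must be.
The outcome is an approximation with ratio $2^{O(\log^*N)}$.
Ball growing then improves this ratio to $1+\eps$.

\subsection{Related work}

Constant-round algorithms with a constant ratio exist on classes of bounded expansion~\cite{KSV21}.
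Following~\cite{AS26}, Picavet~\cite{Pic26} obtained nearly optimal ratios on these classes, and Amiri, Siebertz and Wawrzyniak~\cite{ASW26} obtained exact ratios and approximation schemes with short messages for excluded minors.
The $O(\log^*n)$-round scheme also extends to sub-logarithmic expansion~\cite{ASS19}.
Bonamy et al.~\cite{BGPW25,BDGPSW26} use asymptotic dimension to analyze local algorithms.
In a similar spirit, the random decomposition of Section~\ref{sec:chop} appears only in our analysis.

\paragraph{Dense classes.}
The closest result is that of Konrad and Zamaraev~\cite{KZ18}, who gave an $O(\log^*n)$-round scheme for unweighted maximum independent set on chordal graphs by peeling a tree decomposition.
On general graphs, covering and packing programs have schemes with polylogarithmically many deterministic rounds~\cite{GKM17,RG20} and nearly logarithmically many randomized rounds~\cite{CL23}.

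\paragraph{Techniques.}
Lee~\cite{Lee17} proposed to extend the method of~\cite{KPR93} to all graphs excluding an induced minor.
The existence of the resulting decompositions is at present an open problem~\cite{DRSW26}, and we do not rely on it.
Lemma~\ref{lem:chop} adapts the argument of~\cite{KPR93} and shows that it succeeds when fences are excluded too.
Lemma~\ref{lem:sources} builds on the bit comparisons of Cole and Vishkin~\cite{CV86} and of Schneider and Wattenhofer~\cite{SW10}.
Lemma~\ref{lem:agree} uses dyadic intervals in a way related to the colorings of type graphs in~\cite{AKRR17}.
Ball growing goes back to Awerbuch~\cite{Awe85}.

\subsection{Organization}

Section~\ref{sec:prelim} introduces tile systems.
Sections~\ref{sec:chop} and~\ref{sec:sym} contain the structural and the symmetry-breaking lemmas, which are combined in Section~\ref{sec:split}.
Section~\ref{sec:scheme} proves Theorems~\ref{thm:ldd} and~\ref{thm:programs}, and Section~\ref{sec:classes} proves Corollary~\ref{cor:classes}.
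Section~\ref{sec:open} lists open problems.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple.
We write $d_F$ for distance in $F$, $B_F(v,r)$ for the ball of radius $r$ around $v$, and $N^r_F[S]$ for the union of these balls over $v\in S$.
The \emph{weak diameter} of a set in $F$ is the largest $F$-distance between two of its vertices.
A set is \emph{$\sigma$-separated} if its vertices are pairwise at distance greater than $\sigma$.
A graph $H$ is an \emph{induced minor} of $F$ if there are disjoint connected sets in $F$, one for each vertex of $H$, such that two sets are joined by an edge exactly when the corresponding vertices are adjacent.

We fix $t$ and write \emph{tame} for $t$-tame.
Induced subgraphs of tame graphs are tame.
We put $k=\max\{1,\log^*N\}$.
Local computation is unrestricted, and any number of algorithms can be run in parallel.

\begin{fact}\label{fact:sparse}
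There is a constant $\delta\ge1$ with the following property.
If the $1$-subdivision of $J$ is an induced minor of a tame graph, then $J$ has no $K_t$ minor, and $|E(J)|\le\delta|V(J)|$.
\end{fact}

Indeed, an edge of $J$ can be removed by deleting its subdivision vertex.
A $K_t$ minor of $J$ would therefore give the $1$-subdivision of $K_t$ as an induced minor.
The edge bound is Mader's theorem~\cite{Mad67}.

We also use the weighted defective coloring of Ghaffari and Kuhn~\cite{GK21}; see also~\cite{FGGKR23}.

\begin{fact}\label{fact:defective}
Let $\eta\in(0,1]$.
A graph with nonnegative edge weights can be colored with $O(1/\eta)$ colors in $O(1/\eta+k)$ deterministic rounds so that the monochromatic edges carry at most an $\eta$-fraction of the total weight.
\end{fact}

A \emph{tile system} on $X\subseteq V(F)$ is a finite family of nonempty subsets of $X$ whose union is $X$.
Its members are called \emph{tiles} and may be repeated.
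Each tile $T$ has a positive integer cost $w(T)$, and some tiles may be \emph{compulsory}.
The total cost of all tiles is $2^{O(N)}$, and each vertex knows the tiles containing it.
The system has \emph{width $c$ in $F$}, for an integer $c\ge1$, if every tile has weak diameter at most $c$ in $F$.

A \emph{cover} of $S\subseteq X$ is a subfamily whose union contains $S$ and which includes every compulsory tile meeting $S$.
Its minimum cost is $\opt(S)$.
To \emph{split} a tile is to replace it by the parts of a partition of it.
Each part inherits the cost of the tile and is compulsory if the tile was.
The \emph{components} of a system are the classes of the transitive closure of lying in a common tile.

\begin{lemma}\label{lem:exchange}
Let $\Qq$ be an optimal cover of $X$, and let $S\subseteq X$. Then
\[
w(\{T\in\Qq:T\subseteq S\})\le\opt(S)\le w(\{T\in\Qq:T\cap S\ne\emptyset\}).
\]
\end{lemma}

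\begin{proof}
Replacing the tiles of $\Qq$ contained in $S$ by an optimal cover of $S$ gives a cover of $X$.
This proves the first inequality.
The tiles of $\Qq$ that meet $S$ form a cover of $S$, which proves the second.
\end{proof}

\section{The chopping lemma}\label{sec:chop}

The following lemma explains why a bounded number of levels suffices.
It is the only place where fences are used directly.
Put $p=t^2$ and $M=2t\binom pt$.

\begin{lemma}\label{lem:chop}
Let $G=G_1$ be tame, let $s_1\ge3$, and put $s_{i+1}=2s_i+3$.
For $i=1,\dots,p$, let $A_i\subseteq V(G_i)$, let $a_i\ge0$ be an integer, and put
\[
h_i=d_{G_i}(\cdot,A_i),\qquad G_{i+1}=G_i[\{v:h_i(v)\ge a_i+3\}].
\]
Let $Y\subseteq V(G_{p+1})$ satisfy the following conditions.
\begin{enumerate}[label=(\alph*),nosep]
\item $a_i+s_i\le h_i(y)\le a_i+2s_i$ for all $i$ and all $y\in Y$.
\item For each $i$, one component $C_i$ of $G_i[\{v:h_i(v)\le a_i\}]$ contains, for every $y\in Y$, a vertex of $A_i$ nearest to $y$ in $G_i$.
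\item Any two vertices of $Y$ are joined by a sequence in $Y$ whose consecutive members are at distance at most $c$ in $G$.
\end{enumerate}
Then $Y$ has weak diameter at most $M(4s_p+t+c)$ in $G$.
\end{lemma}

\begin{proof}
Suppose not.
Along a sequence as in (c), the distance from its first vertex changes by at most $c$ per step.
Hence $Y$ contains a $(4s_p+t)$-separated set $Y_0$ of size $M$.

For $y\in Y_0$ and each $i$, follow a shortest path in $G_i$ from $y$ to the vertex given by (b).
Call its vertex with $h_i=a_i+2$ the \emph{exit}, and its vertex with $h_i=a_i+1$ the \emph{foot}.
The foot has a neighbor in $C_i$.
The \emph{upper part} is the portion of the path before the exit.
All these vertices are within distance $2s_p$ of $y$.
Those belonging to different vertices of $Y_0$ are therefore at distance greater than $t$.

We claim that every upper part lies in $G_{p+1}$.
An upper part of level $i$ is a path in $G_{i+1}$ that starts at $y$ and has length less than $2s_i$.
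If it lies in $G_j$ for some $j>i$, then its vertices have $h_j\ge a_j+s_j-2s_i\ge a_j+3$, so it lies in $G_{j+1}$.
The claim follows by induction.

Since $h_i$ changes by at most one along an edge of $G_i$, no vertex of $G_{i+1}$ is equal or adjacent to a vertex of $C_i$ or to a foot of level $i$.
The graph $G_{i+1}$ contains all upper parts, and also all exits, feet and sets $C_j$ of later levels.
Consequently, the sets $C_i$ are disjoint and pairwise nonadjacent, the feet are distinct and pairwise nonadjacent, and a foot of level $i$ is adjacent to no $C_j$ with $j\ne i$.
An exit of level $i$ is not a foot, lies in no $C_j$, and can be adjacent to $C_j$ only if $j>i$.

Call $y\in Y_0$ \emph{bad} if one of its exits is adjacent to at least $t$ of the sets $C_j$.
If at least $t\binom pt$ vertices are bad, then $t$ of them have exits adjacent to the same $t$ sets.
These exits and sets induce a $t$-fence, a contradiction.

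So at least $t\binom pt$ vertices of $Y_0$ are not bad.
For each of them, scan the levels in increasing order.
Select the first available level, and discard the at most $t-1$ levels $j$ for which its exit is adjacent to $C_j$.
As $p=t^2$, this gives a set $I$ of $t$ levels such that no exit of a level in $I$ is adjacent to any $C_j$ with $j\in I$.
Some $t$ vertices obtain the same set $I$.
For each of them, the union of its upper parts and exits of levels in $I$ is connected.
These $t$ unions, the sets $C_j$ with $j\in I$, and the corresponding $t^2$ feet show that the $1$-subdivision of $K_{t,t}$ is an induced minor of $G$.
Since $K_{t,t}$ has a $K_t$ minor, this contradicts Fact~\ref{fact:sparse}.
\end{proof}

With one root per component and random offsets, the lemma gives a random decomposition.
The algorithm never computes it.

\begin{lemma}\label{lem:padded}
There is a constant $\beta\ge1$ with the following property.
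For every tame graph $F$ and every integer $r\ge1$, there is a random family of disjoint, pairwise nonadjacent, connected sets of weak diameter at most $\beta r$ in $F$, such that each ball $B_F(v,r)$ lies in one of the sets with probability at least $1/2$.
\end{lemma}

\begin{proof}
Put $s_1=8(r+1)$ and $s_{i+1}=2s_i+3$, and start with the single class $V(F)$ and the graph $G_1=F$.
At level $i\le p$, consider a class $X$ with its graph $G_i$.
Let $A_i$ contain one vertex from each component of $G_i$.
Cut the integers into intervals $[b,b+s_i)$ with a uniformly random offset, and divide $X$ according to the interval containing $h_i$.
A new class with $b<s_i$ is not processed further.
Every other new class continues with $a_i=b-s_i$ and the corresponding graph $G_{i+1}$.
At the end, delete each vertex that has a neighbor in another class, and take the components of what remains.

Each resulting set lies in one component of every graph $G_i$ associated with its class.
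If its class stopped at level $i$, the set is within distance $2s_i$ of one root.
Otherwise Lemma~\ref{lem:chop} applies with $c=1$, because a ball around a root is connected.
In both cases the weak diameter is $O(r)$.

If $B_F(v,r+1)$ lies in one class before level $i$, then $h_i$ varies by at most $2(r+1)$ on it.
It is therefore divided at that level with probability at most $2(r+1)/s_i$.
These probabilities sum to at most $1/2$.
If this ball is never divided, then $B_F(v,r)$ lies in one of the resulting sets.
\end{proof}

\section{Symmetry breaking}\label{sec:sym}

The two lemmas of this section need no structural assumption.
The first finds a set that is close to every vertex but leaves gaps.

\begin{lemma}\label{lem:sources}
In every graph one can compute, in $O(k)$ deterministic rounds, a set $A$ with the following properties.
\begin{enumerate}[label=(\alph*),nosep]
\item Every vertex is at distance $O(k)$ from $A$.
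\item Every $z\in A$ has no neighbor in $A$, or is within distance two of a vertex outside $N[A]$.
\end{enumerate}
\end{lemma}

\begin{proof}
For integers $0\le x<y$, let $\lev(x,y)\ge1$ be the position of the most significant bit in which they differ, and put $\lev(x,x)=0$.
Let $f_0$ be the identifier, and define
\[
g_i(v)=\max_{B(v,1)}f_i,\qquad g_i^+(v)=\max_{B(v,2)}f_i,\qquad f_{i+1}(v)=\lev\bigl(g_i(v),g_i^+(v)\bigr).
\]
For some $k'=k+O(1)$, all values of $f_{k'}$ are at most $2$.
Call $v$ an \emph{$i$-peak} if it maximizes $f_i$ on $B(v,3)$.
Process the stages $i=0,\dots,k'$ in order.
At stage $i$, add to $A$ every $i$-peak $v$ with $f_i(v)>0$ whose distance from all vertices added at earlier stages exceeds $3$.

If $u,v$ are adjacent and $g_i(u)\le g_i(v)$, then $g_i(v)\le g_i^+(u)$, and so $\lev(g_i(u),g_i(v))\le f_{i+1}(u)$.
This gives the following observation.
\begin{quote}
$(*)$ If $v$ is an $(i+1)$-peak with $f_{i+1}(v)=e$, then all values of $g_i$ on $B(v,3)$ agree in the bits above position $e$.
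\end{quote}

For (a), note that every vertex is within distance $6$ of a $k'$-peak.
If an $(i+1)$-peak $v$ has value $0$, then $g_i$ is constant on $B(v,3)$ by $(*)$.
A vertex of $B(v,1)$ attaining $g_i(v)$ is then an $i$-peak.
As $f_0$ is positive, every vertex is within distance $k'+6$ of a peak with positive value, and hence within distance $k'+9$ of $A$.

For (b), a vertex added at stage $0$ has no neighbor in $A$, because identifiers are distinct.
Suppose that $z$ is added at stage $i+1$, and put $e=f_{i+1}(z)>0$.
Choose $y\in B(z,2)$ with $f_i(y)=g_i^+(z)$, and suppose that some $z'\in A$ lies in $N[y]$.
Then $d(z,z')\le3$.
Thus $z'$ was added at the same stage, and $f_{i+1}(z')=e$ because both vertices are peaks.
We have $g_i(z)<f_i(y)\le g_i(z')$, and these three numbers agree above position $e$ by $(*)$.
Bit $e$ of $f_i(y)$ is $1$, so bit $e$ of $g_i(z')$ is $1$.
But $f_{i+1}(z')=e$ requires this bit to be $0$.
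Hence $y\notin N[A]$.
\end{proof}

Call a family of nondecreasing sequences $(b_0,\dots,b_m)$ \emph{interleaved} if $b_j\le\tilde b_{j+1}$ for all members $b,\tilde b$ and all $j<m$.
The second lemma chooses a value from the range of each sequence so that interleaved sequences nearly agree.

\begin{lemma}\label{lem:agree}
For every $K\ge1$ there are an integer $m\le2^{O(1+\log^*K)}$ and a computable integer-valued function $\pi$ on nondecreasing sequences $(b_0,\dots,b_m)$ in $\{1,\dots,K\}$ such that $b_0\le\pi(b)\le b_m$, and $\pi$ takes at most $2^{O(1+\log^*K)}$ values on each interleaved family.
\end{lemma}

\begin{proof}
For $K\le2$, take $m=0$ and $\pi(b)=b_0$.
For $K\ge3$, let $m',\pi'$ be given by induction for $K'=\lfloor\log_2K\rfloor+1<K$, and put $m=2m'+2$.
For a sequence $b$ and $0\le j\le m'$, define the interval
\[
I_j(b)=[b_{m'-j},\,b_{m'+2+j}].
\]
Let $b'_j$ be the largest $e\ge1$ such that $I_j(b)$ contains a multiple of $2^{e-1}$.
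Then $b'$ is a nondecreasing sequence in $\{1,\dots,K'\}$.
Put $e=\pi'(b')$.
Since $e\le b'_{m'}$, the interval $[b_0,b_m]$ contains a multiple of $2^{e-1}$.
Let $\pi(b)$ be such a multiple closest to the middle term $b_{m'+1}$, choosing the smaller one in a tie.

In an interleaved family we have $I_j(b)\subseteq I_{j+1}(\tilde b)$ for $j<m'$.
Thus the sequences $b'$ are interleaved as well.
Fix a member $b$ and its value $e$.
As $e\ge b'_0$, the interval $I_0(b)$ lies strictly between two consecutive multiples $x$ and $x+2^e$ of $2^e$.
It contains the middle term of every member of the family.
Every member with the same value $e$ is therefore mapped to $x$, $x+2^{e-1}$ or $x+2^e$.
So $\pi$ takes at most three times as many values as $\pi'$.
The recursion has depth $\log^*K+O(1)$, and both bounds follow.
\end{proof}

\section{Splitting the tiles}\label{sec:split}

We now carry out one level of chopping locally, while controlling the increase of the optimum.

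\begin{lemma}\label{lem:step}
Let $F$ be tame, let a tile system on $X\subseteq V(F)$ have width $c$ in $F$, and let $s\ge c+3$.
In $s\,2^{O(k)}$ rounds one can partition $X$ into classes and split the tiles so that every new tile lies in one class and $\opt(X)$ grows by a factor of at most $s\,2^{O(k)}$.
Each class $Y$ is of one of two kinds.
\begin{enumerate}[label=(\alph*),nosep]
\item $Y$ is \emph{finished}: it has weak diameter $O(s)$ in $F$.
\item $Y$ comes with a set $A\subseteq X$ and an integer $0\le a\le s\,2^{O(k)}$ such that $d_F(v,A)=a+s$ for all $v\in Y$.
Each $v\in Y$ has a nearest vertex $x(v)\in A$, and if $u,v$ share a new tile, then $x(u)$ and $x(v)$ lie in the same component of $F[N^a_F[A]]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Distances refer to $F$ unless stated otherwise.
Take $\beta$ to be an integer, and put $\sigma=6\beta s$ and $\ell=\sigma+s+3$.

\paragraph{Step 1: ranks.}
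For $v\in X$, let $W(v)=\opt(X\cap B(v,5s))$, and define $\rk(v)\ge1$ by $2^{\rk(v)-1}\le W(v)<2^{\rk(v)}$.
Ranks are $O(N)$.
Put $S_i=\{u\in X:\rk(u)\ge i\}$.
With $m$ and $\pi$ from Lemma~\ref{lem:agree}, let
\[
b_j(v)=\max\{\rk(u):u\in X\cap B(v,jc)\}\quad(0\le j\le m),\qquad i(v)=\pi(b(v)).
\]
Then $\rk(v)\le i(v)$ and $d(v,S_{i(v)})\le mc$.
The sequences of the vertices of a tile are interleaved, so $i(\cdot)$ takes $2^{O(k)}$ values on each tile.

\paragraph{Step 2: sources.}
For each $i$, apply Lemma~\ref{lem:sources} to the graph on $S_i$ in which vertices at distance at most $3\ell$ are adjacent.
Let $A_i$ be the result, and put $A_i'=\{u\in S_i:d(u,A_i)>3\ell\}$.
A vertex $v$ with $i(v)=i$ acts as follows.
\begin{itemize}[nosep]
\item If $d(v,A_i)\ge\ell$, it chooses $A=A_i$.
\item If $d(v,A_i)<\ell$ and $d(v,A_i')\le7\ell$, it chooses $A=A_i'$. Here $d(v,A)>2\ell$.
\item Otherwise it takes $z\in A_i$ with $d(v,z)<\ell$ and joins the finished class labeled $(i,z)$.
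\end{itemize}
In the last case $d(z,A_i')>6\ell$.
By Lemma~\ref{lem:sources}(b), no other vertex of $A_i$ is then within distance $3\ell$ of $z$.
Hence a tile meets at most one finished class for each $i$.

In the first two cases, $\ell\le d(v,A)\le R$ for a fixed bound $R=mc+O(k\ell)\le s\,2^{O(k)}$.
The class of $v$ is labeled by $i$, by the choice of $A$, and by $a=d(v,A)-s$.
Note that $\sigma+3\le a\le R$.
There are at most $2R$ unfinished classes for each $i$, and each tile meets at most $c\,2^{O(k)}$ classes in total.

\paragraph{Step 3: splitting.}
A tile $T$ that meets a finished class $Y$ gets the part $T\cap Y$.
Now let $Y$ be unfinished, and let $x(v)$ be the nearest vertex of $A$ with the smallest identifier.
Call $u,v\in Y$ \emph{related} if $x(u)$ and $x(v)$ are joined in $F[N^a[A]]$ by a path of length at most $L=(2\beta+2)R$.
Choose a maximal set of pairwise unrelated \emph{representatives} in $T\cap Y$.
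Assign every other vertex of $T\cap Y$ to a related representative, and form one part for each representative.

This gives (a) and (b).
All steps depend only on neighborhoods of radius $s\,2^{O(k)}$.
It remains to bound the cost.

\paragraph{The cost.}
Fix an optimal cover $\Qq$ of $X$ before the splitting.
Let $\kappa(T,Y)$ be the number of parts of $T$ in $Y$.
The parts of the tiles of $\Qq$ form a cover of cost $\sum_Y\sum_{T\in\Qq}w(T)\kappa(T,Y)$.
The terms with $\kappa(T,Y)\le4\delta$ contribute at most $c\,2^{O(k)}w(\Qq)$.
Call $T\in\Qq$ \emph{crowded in $Y$} if $\kappa(T,Y)>4\delta$.
Let $P_i$ be the largest size of a $\sigma$-separated subset of $S_i$.
We prove that
\begin{equation}\label{eq:crowded}
\sum_{T\text{ crowded in }Y}w(T)\kappa(T,Y)\le4\delta\,2^iP_i
\end{equation}
for every unfinished class $Y$ with index $i$, and that
\begin{equation}\label{eq:sources}
\sum_i2^iP_i\le8\,w(\Qq).
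\end{equation}
The crowded terms then contribute at most $64\delta R\,w(\Qq)$, as required.

\paragraph{Proof of \eqref{eq:crowded}.}
For each crowded tile $T$, fix $z_T\in T\cap Y$.
Repeatedly select a remaining crowded tile $T$ with the largest value $\kappa(T,Y)$, and remove all remaining crowded tiles $T'$ with $d(z_T,z_{T'})\le4s$, including $T$.
The tiles removed with $T$ lie in $B(z_T,5s)$.
By Lemma~\ref{lem:exchange}, their total cost is at most $W(z_T)<2^i$.
Let $Z$ be the family of selected tiles, and put $E=\sum_{T\in Z}\kappa(T,Y)$.
The left side of \eqref{eq:crowded} is at most $2^iE$, so it suffices to prove $E\le4\delta P_i$.

Write $h=d(\cdot,A)$.
For each of the $E$ representatives $v$ of selected tiles, fix a shortest path from $v$ to $x(v)$.
Call its vertex with $h=a-1$ the \emph{joint} of $v$, and its vertex with $h=a-2$ the \emph{tip} of $v$.
The \emph{body} of $T\in Z$ consists of shortest paths from $z_T$ to its representatives, together with the portions with $h\ge a$ of their fixed paths.
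It is connected, and $h\ge a$ on all of it.
Let $F'$ be the subgraph of $F$ induced by all tips and all vertices with $h\le a-3$.

The body, joints and tips of $T$ lie within distance $s+c+2\le2s-1$ of $z_T$.
Those of different selected tiles are therefore at distance at least $3$.
For distinct representatives $u,v$ of one tile, the joint of $u$ is neither equal nor adjacent to the joint or tip of $v$, since otherwise $u$ and $v$ would be related.
Thus the joints are distinct and pairwise nonadjacent.
Each joint is adjacent to its own body and to no other body, and its only neighbor in $F'$ is its own tip.
No body is adjacent to $F'$.

Apply Lemma~\ref{lem:padded} to the tame graph $F'$ with $r=a+\sigma\le2R$.
Call a representative \emph{captured} by a set of the family if that set contains the $r$-ball in $F'$ around its tip.
Fix an outcome in which at least $E/2$ representatives are captured.

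Let $A^*$ be a maximal $\sigma$-separated subset of $A$, so that $|A^*|\le P_i$.
As $\sigma\le a-3$, the $r$-ball in $F'$ around the tip of $v$ contains $B(x(v),\sigma)$, and hence a vertex of $A^*$.
So at most $P_i$ sets capture a representative.
No set captures two representatives $u,v$ of the same tile.
Otherwise their tips would be within distance $2\beta R$ in $F'$, and $x(u),x(v)$ would be within distance $L$ in $F[N^a[A]]$.

The captured representatives are thus the edges of a simple bipartite graph between $Z$ and the capturing sets.
The bodies, joints and capturing sets show that its $1$-subdivision is an induced minor of $F$.
By Fact~\ref{fact:sparse} and $|Z|\le E/(4\delta)$,
\[
E/2\le\delta(|Z|+P_i)\le E/4+\delta P_i .
\]
This gives $E\le4\delta P_i$.

\paragraph{Proof of \eqref{eq:sources}.}
Place the cost of each tile of $\Qq$ on one of its vertices, and call the resulting measure $\nu$.
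For $u\in S_i$, Lemma~\ref{lem:exchange} gives $2^{i-1}\le W(u)\le\nu(B(u,6s))$.
Apply Lemma~\ref{lem:padded} to $F$ with $r=6s$.
Its sets have weak diameter at most $\sigma$, so each contains at most one vertex of a $\sigma$-separated set.
The expected number of sets $U$ with $\nu(U)\ge2^{i-1}$ is therefore at least $P_i/2$.
For a fixed set $U$, the sum of $2^i$ over all $i\ge1$ with $2^{i-1}\le\nu(U)$ is at most $4\nu(U)$.
Summing over the disjoint sets and taking expectations gives $\frac12\sum_i2^iP_i\le4w(\Qq)$.
\end{proof}

Iterating the lemma gives the main technical result.

\begin{theorem}\label{thm:split}
Let $G$ be tame, and let a tile system on $V(G)$ have width $c$.
In $c\,2^{O(k)}$ deterministic rounds one can compute a partition $\Pp$ of $V(G)$ into sets of weak diameter $O(c)$ such that
\[
\sum_{U\in\Pp}\opt(U)\le(c\,2^k)^{O(1)}\opt(V(G)).
\]
\end{theorem}

\begin{proof}
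Put $s_1=c+3$ and $s_{i+1}=2s_i+3$, so that $s_p=O(c)$.
Start with the class $V(G)$ and the graph $G_1=G$.
At level $i=1,\dots,p$, apply Lemma~\ref{lem:step} with $s=s_i$ to every unfinished class, using its own graph $G_i$ and the tiles contained in it.
A new unfinished class with data $(A,a)$ receives the graph
\[
G_{i+1}=G_i[\{v:d_{G_i}(v,A)\ge a+3\}].
\]
Its tiles still have width $c$ in $G_{i+1}$, because a path of length at most $c$ in $G_i$ that starts in the class stays at distance at least $a+s_i-c\ge a+3$ from $A$.
Given the label of the class, every vertex can decide in $c\,2^{O(k)}$ rounds whether it belongs to $G_{i+1}$.
All classes are processed in parallel.

Let $\Pp$ consist of the components of the final tile system.
A component inside a finished class has weak diameter $O(c)$.
Every other component satisfies the hypotheses of Lemma~\ref{lem:chop}.
Indeed, condition (b) of that lemma follows by applying Lemma~\ref{lem:step}(b) along chains of tiles.
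So all components have weak diameter $O(c)$, and each vertex can learn its own.

The optimum is additive over the classes, so it has grown by a factor of at most $(c\,2^{O(k)})^p$.
Take an optimal cover in the final system.
For each $U\in\Pp$, replace its tiles inside $U$ by the original tiles from which they came.
This gives a cover of $U$ in the original system at no greater cost.
Summing over $U$ proves the bound.
\end{proof}

\section{The approximation scheme}\label{sec:scheme}

We first apply Theorem~\ref{thm:split} with compulsory tiles.
Its loss is polynomial in the width, while the gain from ball growing is exponential in the radius.

\begin{proof}[Proof of Theorem~\ref{thm:ldd}]
Write $V=V(G)$.
There is nothing to guarantee if $\omega(V)=0$.
Otherwise, replacing $\omega$ by $N\omega+1$ at most doubles the relative error, so we may assume that all weights are positive.
We achieve error $3\eps$; rescaling $\eps$ then gives the theorem.

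Put $J=\lceil C(k+r)/\eps^2\rceil$ for a large constant $C$, and put $c=4rJ$.
For each vertex $v$, take a compulsory tile $B(v,c)$ of cost $\omega(v)$.
Theorem~\ref{thm:split} gives a partition $\Pp$ into sets of weak diameter $O(c)$ with
\[
\sum_v\omega(v)\,|\{U\in\Pp:U\cap B(v,c)\ne\emptyset\}|\le\lambda\,\omega(V),
\qquad\lambda=(c\,2^k)^{O(1)}.
\]
Form a weighted graph on $\Pp$.
For every $v\in U$ and every $U'\ne U$ meeting $B(v,c)$, add $\omega(v)$ to the weight of the edge $UU'$.
The total edge weight is at most $\lambda\omega(V)$.
Color this graph by Fact~\ref{fact:defective} with $\eta=\eps/\lambda$, using $q=O(\lambda/\eps)$ colors.
Call $v\in U$ \emph{good} if no other set of the color of $U$ meets $B(v,c)$.
The vertices that are not good have weight at most $\eps\omega(V)$.
Good vertices in different sets of the same color are at distance greater than $c$.

We now build the final partition.
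Initially every vertex is \emph{active} and unassigned.
We maintain that the $r$-ball of each active vertex is entirely unassigned.
Process the colors in order.
For a set $U$ of the current color, let $K_0$ be its active good vertices, and let $K_j$ be the set of active vertices within distance $2rj$ of $K_0$.
\begin{itemize}[nosep]
\item If $\omega(K_{j+1})\le(1+\eps)\omega(K_j)$ for some $j<J$, take the first such $j$. Make $N^r[K_j]$ a new part if it is nonempty, and deactivate $K_{j+1}$.
\item Otherwise do nothing. In this case $\omega(K_0)\le(1+\eps)^{-J}\omega(K_J)$.
\end{itemize}
The invariant is preserved.
Sets of the same color do not interfere, because the $2rJ$-neighborhoods of their sets $K_0$ are disjoint.
At the end, unassigned vertices become singleton parts.
All parts have weak diameter $O(c)$.

In the first case, every vertex of $K_j$ has its $r$-ball inside one part.
The sets $K_{j+1}\setminus K_j$ have total weight at most $\eps\omega(V)$.
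A good vertex that is never deactivated lies in a set $K_0$ of the second case, and these sets have total weight at most $q(1+\eps)^{-J}\omega(V)$.
Now $(1+\eps)^J\ge2^{\eps J}$, whereas $\log_2(q/\eps)=O(k+\log(rJ/\eps))$.
For large $C$ we thus have $q(1+\eps)^{-J}\le\eps$, and the total error is at most $3\eps\omega(V)$.

The splitting takes $c\,2^{O(k)}$ rounds.
The coloring and the ball growing take $O(c(q+k))$ rounds.
\end{proof}

To solve a program, we first compute weights that bound its unknown optimal solution from above, and then decompose with respect to these weights.

\begin{proof}[Proof of Theorem~\ref{thm:programs}]
Fix an optimal solution, and let $\nu(S)$ be the weight of its variables located in $S\subseteq V$.
Thus $\nu(V)=\OPT$.
For a covering program, let $\mu(S)$ be the minimum weight needed to satisfy all constraints located in $S$.
For a packing program, let $\mu(S)$ be the maximum weight of a feasible solution using only variables located in $S$.
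In both cases $\mu(S)$ is determined by the $r$-neighborhood of $S$, and
\begin{equation}\label{eq:local}
\mu(S)\le\nu(N^{2r}[S]).
\end{equation}
For covering, restrict the optimum to $N^r[S]$.
For packing, the variables of the optimum in $N^{2r}[S]$ can be exchanged for any feasible solution in $S$.
If $\OPT=0$, then $\mu$ vanishes and the output below has weight zero.
So assume that $\OPT\ge1$.

For the analysis only, put $\omega_0=N\nu+1$, and apply Theorem~\ref{thm:split} to the compulsory tiles $B(v,2r)$ with costs $\omega_0(v)$.
This shows that $V$ has a partition $\Pp_0$ into sets of weak diameter at most a known bound $c_1=O(r)$ such that, by \eqref{eq:local},
\[
\sum_{U\in\Pp_0}(N\mu(U)+1)\le\sum_{U\in\Pp_0}\omega_0(N^{2r}[U])\le(r2^k)^{O(1)}N\cdot\OPT .
\]

The algorithm takes every nonempty set $S$ of weak diameter at most $c_1$ as a tile of cost $N\mu(S)+1$.
None of these tiles is compulsory, and $\Pp_0$ is a cover.
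It applies Theorem~\ref{thm:split} and covers each resulting set optimally.
This gives a family $\mathcal S$ of tiles covering $V$ with
\[
\sum_{S\in\mathcal S}\mu(S)\le\lambda\cdot\OPT,\qquad\lambda=(r2^k)^{O(1)}.
\]
Next it places the weight $\mu(S)$ on one vertex $z_S$ of each $S\in\mathcal S$.
It applies Theorem~\ref{thm:ldd} to these weights, with radius $c_1+2r$ and error $\eps/\lambda$.
Call $S$ \emph{cut} if $B(z_S,c_1+2r)$ is not contained in one part.
Then $\sum_{S\text{ cut}}\mu(S)\le\eps\cdot\OPT$.
For a part $U$, put $U^\circ=\{v:B(v,2r)\subseteq U\}$.
Every vertex lies in some $U^\circ$ or in a cut tile.

For a covering program, output the union of optimal solutions for all sets $U^\circ$ and all cut tiles.
It is feasible.
By \eqref{eq:local}, its weight is at most $\sum_U\nu(U)+\eps\cdot\OPT=(1+\eps)\OPT$.

For a packing program, output the union of optimal solutions for the sets $U^\circ$.
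It is feasible, because no constraint involves variables from two of these sets.
Since $\nu(S)\le\mu(S)$ for every $S$, its weight is at least
\[
\sum_U\nu(U^\circ)\ge\OPT-\sum_{S\text{ cut}}\mu(S)\ge(1-\eps)\OPT.
\]
All steps take $(r/\eps)^{O(1)}2^{O(k)}$ rounds.
\end{proof}

\section{Tame classes}\label{sec:classes}

\begin{proof}[Proof of Corollary~\ref{cor:classes}]
We show that each class is $t$-tame for large $t$.
Every graph on at most $t$ vertices is an induced minor of the $1$-subdivision of $K_t$.

(a) Contracting the rails of a $t$-fence gives $K_{t,t}$, so $t=\max\{4,2s\}$ works.
The graph $K_{s,s}$ has a $K_s$ minor.
It also has tree-independence number $s$, and this parameter is monotone under induced minors~\cite{DMS24}.
This gives the two inclusions.

(b) In a $t$-fence, join two posts by a shortest path through each of two rails.
This gives an induced cycle of length at least $2t$.
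A graph with the $1$-subdivision of $K_t$ as an induced minor has $C_{2t}$ as an induced minor, and so also has an induced cycle of length at least $2t$.

(c) Recall that a graph has mim-width at most $s$ if its vertices can be placed on the leaves of a subcubic tree so that, for every edge of the tree, the bipartite graph of crossing edges has no induced matching larger than $s$.
This parameter is monotone under induced subgraphs and is bounded by clique-width~\cite{Vat12}.

Put $u=\lfloor t/2\rfloor$.
A graph that is not $t$-tame has an induced subgraph $G'$ with $2u$ disjoint connected sets $R_1,\dots,R_u,Z_1,\dots,Z_u$ as follows.
The sets $R_i$ are pairwise nonadjacent, the sets $Z_j$ are pairwise at distance at least $4$ in $G'$, and each $Z_j$ is adjacent to each $R_i$.
For a fence this is immediate.
In the other case, take the subgraph induced by a model of the $1$-subdivision of $K_{u,u}$, and merge the subdivision sets into the branch sets of one side.

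Choose one vertex in each $R_i$.
Every subcubic tree for $G'$ has an edge with at least $u/3$ chosen vertices on each side.
If at least $u/4$ sets $R_i$ meet both sides, then each of them contains a crossing edge, and these edges form an induced matching.
Otherwise each side contains an entire set $R_i$.
Each $Z_j$, together with one neighbor in each of these two sets, then contains a crossing edge.
These $u$ edges again form an induced matching.
So the mim-width is at least $u/4$.

(d) A post and its neighbors in the rails give an induced $K_{1,t}$, so $t=\max\{4,s,|V(H)|\}$ works.
Unit disk graphs have no induced $K_{1,6}$.
As intersection graphs of connected sets in the plane, they exclude the $1$-subdivision of $K_5$ as an induced minor~\cite{Sin66}.
\end{proof}

\section{Conclusion and open problems}\label{sec:open}

Neither sparsity nor bounded growth is needed for approximation schemes with round complexity $2^{O(\log^*n)}$.
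The algorithm uses local optima in place of an initial solution, and it uses sparsity only for an auxiliary graph in the analysis.
Our results leave the following questions open.

\begin{enumerate}[label=\arabic*.]
\item \emph{The exact round complexity.}
We do not match the lower bound $\Omega(\log^*n)$, and on minor-closed classes and unit disk graphs the earlier schemes for unweighted domination are faster than ours.
The exponential loss enters through Lemma~\ref{lem:agree}.
Do $O(\log^*n)$ rounds suffice on every tame class?
\item \emph{Fences.}
Does Theorem~\ref{thm:main} hold for every class that excludes an induced minor?
String graphs, and disk graphs with arbitrary radii, contain large fences and are not covered.
\item \emph{Constant rounds.}
Which tame classes admit a constant ratio in a constant number of deterministic rounds?
Powers of paths are an obstruction~\cite{AS26}.
\item \emph{Bounded messages.}
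Our algorithm collects entire neighborhoods and solves them by exhaustive search.
On which dense classes is a comparable bound possible with messages of $O(\log n)$ bits?
\end{enumerate}

\end{document}
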